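# A short proof that stable finiteness does not imply linear soficity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenfeld proved that over every field there is a finitely generated, stably finite PI algebra that is not linear sofic. We give a short, self-contained proof, based on the fact that a column times a row has small rank. The same construction gives a finitely generated nil algebra that is not linear sofic although its adjoint group is sofic. This answers a question of Greenfeld.

## 1. Introduction

Let $F$ be any field. Given a non-principal ultrafilter $\mathcal U$ on $\mathbb N$ and positive integers $n_k\to\infty$, put

$$
\rho\big((X_k)_k\big)=\lim_{k\to\mathcal U}\frac{\operatorname{rk}X_k}{n_k},
\qquad
\mathcal M=\Big(\prod_k M_{n_k}(F)\Big)\Big/\{\rho=0\}.
$$

A countably generated $F$-algebra is *linear sofic* if it embeds in some such $\mathcal M$ [1]. Homomorphisms need not be unital. A unital algebra $A$ is *stably finite* if $XY=I$ implies $YX=I$ in every matrix ring $M_r(A)$.

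Unital linear sofic algebras are stably finite. Arzhantseva and Păunescu [1] left the converse open, and Greenfeld disproved it.

**Theorem 1** (Greenfeld [3, Theorem 1.1]). *Over every field there is a finitely generated algebra that satisfies a polynomial identity, is stably finite, and is not linear sofic.*

**The known proof.** The only previous proof I know is that of [3]. It has three steps.

1. Estimates on intersections and complements of column spaces show that the relations $x=yxa$, $z=xb\ne0$, $yz=0$ prevent linear soficity.
2. These relations hold in Irving's algebra $F\langle x,y\rangle/(x^2,\ yxy-x)$ [5]. That $z\neq0$ follows from a normal form, justified by Bergman's Diamond Lemma.
3. Stable finiteness is deduced from Kaplansky's theorem on primitive PI rings.

Greenfeld also gives a Jacobson radical example [3, Theorem 1.2], by a separate construction resting on a lemma of Cohn and Sąsiada about noncommutative power series.

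**What is new.** We use a different obstruction, $p_iq_j=\delta_{ij}z$, and a different algebra. The obstruction follows from one block matrix identity. The algebra is given by $3\times3$ triangular matrices, so the relations, the non-vanishing of $z$ and the polynomial identity can be read off directly. No subspace estimates, normal forms or PI structure theory are needed. **Section 2 is the entire proof of Theorem 1**, and it uses only elementary linear algebra.

The later sections are supplements. Section 3 uses the same construction to strengthen Greenfeld's second theorem.

**Theorem 2.** *Over every field there is a finitely generated nil, hence Jacobson radical, algebra $J$ that is not linear sofic. Its unital hull is stably finite and not linear sofic. Its adjoint group $J^\circ$ is sofic.*

Here $J^\circ$ is the set $J$ with the operation $a\circ b=a+b+ab$. The closing question of [3] asks whether a Jacobson radical algebra with linear sofic adjoint group must be linear sofic. Since sofic groups are linear sofic [1], the answer is no. Greenfeld's obstruction cannot occur in a nil algebra, where $x=yxa$ forces $x=y^nxa^n=0$ for large $n$.

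Section 4 recovers Greenfeld's obstruction and his finitely presented example.

**Credit.** Both of our tools are classical in other settings. Factoring out part of the corner of a triangular matrix construction goes back to P. Hall [4] for groups, and is familiar from PI algebras that do not embed in matrix rings (compare [6, 9]). Bounding rank by a factorization is the standard linear algebra method. A block version with error terms also appears in Sandhu and Thom's work on non-sofic groups [8, Lemma 3.4].

## 2. Proof of Theorem 1

**Lemma.** *Let $z$ be an element of an algebra $A$. Suppose that for arbitrarily large $m$ there are $p_1,\dots,p_m,q_1,\dots,q_m\in A$ with*

$$p_iq_j=\delta_{ij}z\qquad(1\le i,j\le m).$$

*Then every homomorphism $\Phi\colon A\to\mathcal M$ kills $z$.*

*Proof.* Fix such an $m$. Choose sequences representing $\Phi(p_i),\Phi(q_j),\Phi(z)$, and write $P_i,Q_j,Z\in M_{n_k}(F)$ for their $k$-th terms. The errors $D_{ij}=P_iQ_j-\delta_{ij}Z$ satisfy $\operatorname{rk}(D_{ij})/n_k\to0$ along $\mathcal U$, and

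$$
\begin{pmatrix}Z&&\\&\ddots&\\&&Z\end{pmatrix}
=\begin{pmatrix}P_1\\ \vdots\\ P_m\end{pmatrix}
\begin{pmatrix}Q_1&\cdots&Q_m\end{pmatrix}-(D_{ij})_{i,j}.
$$

The product on the right factors through $F^{n_k}$, so

$$m\operatorname{rk}Z\le n_k+\sum_{i,j}\operatorname{rk}D_{ij}.$$

Dividing by $n_k$ and taking the limit gives $\rho(\Phi(z))\le1/m$. As $m$ is arbitrarily large, $\Phi(z)=0$. ∎

**The algebra.** Let $B=F[s,t]$, and let $\lambda\colon B\to F$ be the linear map with $\lambda(s^it^j)=\delta_{ij}$ for $i,j\ge0$. Writing $e_{ij}$ for the matrix units, set

$$
A=\begin{pmatrix}F&B&B\\0&B&B\\0&0&F\end{pmatrix}\Big/(\ker\lambda)\,e_{13}.
\tag{1}
$$

The subspace $(\ker\lambda)e_{13}$ is an ideal, because multiplying $be_{13}$ on either side by one of these matrices only scales it by an element of $F$.

*$A$ is finitely generated.* The six matrix units $e_{ij}$ with $i\le j$, together with $se_{22}$ and $te_{22}$, generate it. Indeed, they yield $Be_{22}$, and multiplying by $e_{12}$ and $e_{23}$ yields the other three copies of $B$.

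*$A$ is not linear sofic.* The element $z=e_{13}$ is non-zero in $A$, since $\lambda(1)=1$. Moreover,

$$(s^ie_{12})(t^je_{23})=s^it^je_{13}=\delta_{ij}z\qquad\text{for all }i,j.$$

By the Lemma, no homomorphism $A\to\mathcal M$ is injective.

*$A$ is PI and stably finite.* The strictly upper triangular matrices give an ideal $N$ with $N^3=0$, and $A/N\cong F\times B\times F$ is commutative. Hence $A$ satisfies

$$[X_1,Y_1][X_2,Y_2][X_3,Y_3]=0.$$

If $XY=I$ in $M_r(A)$, then $E=I-YX$ is idempotent. Taking determinants over $A/N$ shows that $X$ is invertible modulo $N$, so $E\in M_r(N)$. Thus $E=E^3=0$.

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Definition (1) makes sense for any unital algebra $B$ and any linear map $\lambda\colon B\to F$ with $\lambda(1)=1$. We always have $z=e_{13}\ne0$ and

$$(ae_{12})(be_{23})=\lambda(ab)z.$$

We take $B$ from the following classical result.

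**Golod's theorem** [2]. *Over every field $F$ there is an infinite-dimensional graded algebra $B=F\oplus B_1\oplus B_2\oplus\cdots$, generated by finitely many elements $x_1,\dots,x_\ell$ of degree one, whose ideal $B_+=\bigoplus_{n\ge1}B_n$ is nil.*

Some input of this kind is unavoidable, since any $J$ as in Theorem 2 is itself a finitely generated, infinite-dimensional nil algebra.

Every $B_n$ is non-zero, as otherwise $B$ would be finite-dimensional. For each $n\in\{3,9,27,\dots\}$, choose a non-zero product $w_n$ of $n$ generators. Choose $\lambda$ so that $\lambda(1)=1$, so that $\lambda(w_n)=1$ for these $n$, and so that $\lambda$ vanishes in all other positive degrees. With $N$ the strictly upper triangular ideal of (1), let

$$J=B_+e_{22}+N.$$

This algebra is generated by $e_{12}$, $e_{23}$ and $x_1e_{22},\dots,x_\ell e_{22}$. It is nil, because $J/N\cong B_+$ is nil and $N^3=0$.

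*$J$ is not linear sofic.* Let $m$ be a power of $3$ and put $n=3m$. For $1\le i\le m$, write $w_n=u_iv_i$, where $u_i$ is the product of the first $i$ factors. If $i\ne j$, then $u_iv_j\in B_{n+i-j}$. The degree $n+i-j$ differs from $n$ and lies strictly between $n/3$ and $3n$, so $\lambda(u_iv_j)=0$. Hence

$$(u_ie_{12})(v_je_{23})=\delta_{ij}z\qquad(1\le i,j\le m),$$

and the Lemma applies.

*The unital hull.* The algebra $J^1=F\oplus J$ contains $J$, so it is not linear sofic. If $XY=I$ in $M_r(J^1)$, reduction modulo $J$ shows that the idempotent $I-YX$ lies in $M_r(J)$. This is the Jacobson radical of $M_r(J^1)$, which contains no non-zero idempotent. So $J^1$ is stably finite.

*The adjoint group.* Write $ge_{22}+ae_{12}+be_{23}+\gamma z\in J$ as $(g,a,b,\gamma)\in B_+\times B\times B\times F$. The product is

$$
(g,a,b,\gamma)(g',a',b',\gamma')=\big(gg',\ ag',\ gb',\ \lambda(ab')\big).
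\tag{2}
$$

Identify $B/B_{>d}$ with $B_{\le d}$ as a vector space. Let $J_d$ be built in the same way as $J$, from $B/B_{>d}$ and the restriction of $\lambda$ to $B_{\le d}$. As a vector space, $J_d$ is a subspace of $J$. As an algebra it satisfies $J_d^{3(d+1)}=0$, so $J_d^\circ$ is a nilpotent group.

Given a finite set $S\subseteq J$, choose an even $d$ such that the first three coordinates of all its elements lie in $B_{\le d/2}$. Then $S\subseteq J_d$, and by (2) any two elements of $S$ have the same product in $J_d$ as in $J$. Thus $J^\circ$ is locally embeddable into nilpotent groups. Nilpotent groups are amenable, and every group locally embeddable into amenable groups is sofic (see [7]). So $J^\circ$ is sofic. ∎

## 4. Recovering the finitely presented example

Theorem 1 asks only for finite generation, but the algebra used in [3] is finitely presented. Our method covers that algebra too.

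The Lemma remains true if $p_iq_j=\delta_{ij}z$ is assumed only for $i\ge j$. In its proof, set $D_{ij}=0$ for $i<j$. The left side of the block identity becomes block upper triangular with diagonal blocks $Z$, so its rank is still at least $m\operatorname{rk}Z$.

Greenfeld's obstruction is a special case. If $x=yxa$, $z=xb$ and $yz=0$, then

$$y^i\cdot xa^jb=y^{i-j}z=\delta_{ij}z\qquad(i\ge j).$$

In Irving's algebra $C=F\langle x,y\rangle/(x^2,\ yxy-x)$, these relations hold with $a=y$, $b=yx$ and $z=xyx$.

To see that $z\ne0$, take the upper triangular $3\times3$ matrices over $F[t,t^{-1}]$ whose $(1,1)$ and $(3,3)$ entries lie in $F[t]$, modulo the ideal $F[t]e_{13}$. There the elements

$$x=e_{12}+e_{23},\qquad y=\operatorname{diag}(t,t^{-1},t)$$

satisfy Irving's relations, and $xyx=t^{-1}e_{13}\neq0$. So $C$ is not linear sofic.

Finally, $xy^ixy^jx=0$ in $C$: apply $yxy=x$ to the middle $x$ until it meets another $x$. Hence $(x)^3=0$. Since $C/(x)\cong F[y]$, the last step of Section 2 shows that $C$ is PI and stably finite.
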